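\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\operatorname{id}}
\allowdisplaybreaks

\title{\bf Bi-Lipschitz Flows and Pathwise Distance Estimates for Diffusions with H\"older Coefficients, and Applications to McKean--Vlasov SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All uniformly elliptic diffusions on $\R^d$ with H\"older continuous diffusion matrix and $L^q_tL^p_x$ drift are realized on one probability space as random flows of globally bi-Lipschitz homeomorphisms. Almost surely, the whole trajectory is a Lipschitz function of the starting point and of the coefficients, with a single random constant having all moments. No derivative of the diffusion matrix is assumed, so the SDE may have no strong solution. The coupling anticipates over arbitrarily short time intervals, and this is unavoidable unless the diffusion matrix has a Sobolev derivative. As applications, we obtain Lipschitz estimates in every $L^k$-Wasserstein distance on path space, and the well-posedness and pathwise stability of McKean--Vlasov SDEs whose H\"older noise depends on the law of the past trajectory.
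\end{abstract}

\section{Introduction}

Fix $T>0$. To a pair $\theta=(a,b)$ of measurable maps on $[0,T]\times\R^d$, with $a$ symmetric positive definite and $b$ vector valued, we attach the operator
$$L_t=\tr\{a(t,\cdot)\nabla^2\}+b(t,\cdot)\cdot\nabla$$
and the SDE
\begin{equation}\label{SDE}
\mathrm dX_t=b(t,X_t)\dd t+\sqrt{2a(t,X_t)}\dd W_t,\qquad t\in[0,T].
\end{equation}

The usual way to compare two such diffusions is to drive them by the same Brownian motion. For smooth coefficients this gives Kunita's stochastic flows \cite{Ku}. Flows survive when $b$ is singular, provided $a$ has a sufficiently integrable weak derivative \cite{FGP,Zh,XXZZ}. Under the same kind of assumption, Galeati and Ling \cite{GL} proved Lipschitz stability in the coefficients. Huang, Ren and Wang \cite{HRW} estimated the distances between the time marginals of two diffusions, and applied this to McKean--Vlasov SDEs with distribution dependent noise.

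If $a$ is only H\"older continuous, the law of \eqref{SDE} is still unique, but strong solutions may fail to exist \cite{Ba}. The synchronous coupling is then unavailable. Generalized couplings give H\"older type stability on path space when the H\"older exponent exceeds $1/2$, even for path dependent coefficients \cite{KS}; see \cite{BM} for distributional drifts. For non-smooth noise, the flows with independent increments of Le Jan and Raimond \cite{LR} may coalesce or split.

We show that the obstruction lies only in the adaptedness of the coupling. Once the coupling may look slightly ahead, H\"older continuity of any order suffices for a flow of homeomorphisms. The resulting estimates hold almost surely, and uniformly in space and in the coefficients.

Let $p_0,q_0\in(2,\infty)$ satisfy
$$\kappa:=\frac d{p_0}+\frac2{q_0}<1.$$
As in \cite{XXZZ}, put
$$\|f\|_{\tilde L^{p_0}}:=\sup_{z\in\R^d}\|1_{B(z,1)}f\|_{L^{p_0}},\qquad
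\|f\|_{\tilde L^{p_0}_{q_0}}:=\sup_{z\in\R^d}\Big(\int_0^T\|1_{B(z,1)}f_t\|_{L^{p_0}}^{q_0}\dd t\Big)^{1/q_0}.$$
Fix $K\ge1$ and $\alpha\in(0,1)$, and let $\Xi$ be the set of all $\theta=(a,b)$ satisfying the following condition.

\begin{enumerate}
\item[$(A)$] $\|b\|_{\tilde L^{p_0}_{q_0}}\le K$, and for all $t\in[0,T]$ and $x,y\in\R^d$,
$$K^{-1}I\le a(t,x)\le KI,\qquad \|a(t,x)-a(t,y)\|\le K|x-y|^\alpha .$$
\end{enumerate}
We measure the distance between coefficients by
$$\|\theta-\tilde\theta\|:=\|a-\tilde a\|_{\tilde L^{p_0}_{q_0}}+\|b-\tilde b\|_{\tilde L^{p_0}_{q_0}}.$$

Solutions of \eqref{SDE} are weak solutions with $\int_0^T|b(t,X_t)|^2\dd t<\infty$ a.s. By \cite{SV}, Krylov's estimate and Girsanov's theorem, for $\theta\in\Xi$ they exist, are unique in law and form a Markov family. Write $\mathbf P^\theta_x$ for the law on $\mathscr C:=C([0,T];\R^d)$ of the solution starting from $x$, and put $\mathbf P^\theta_\gamma=\int\mathbf P^\theta_x\,\gamma(\mathrm dx)$. For $k\ge1$, $\W_k$ is the $L^k$-Wasserstein distance, either on $\R^d$ or on $\mathscr C$ with the uniform norm. The space of laws with finite $k$-th moment is $\mathscr P_k$.

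\begin{thm}\label{T1}
Let $h_0>0$. On some probability space there exist a random variable $\Lambda\ge1$, with $\E\Lambda^k<\infty$ for all $k\ge 1$, and a random field
$$X^\theta_t(x),\qquad (\theta,t,x)\in\Xi\times[0,T]\times\R^d,$$
continuous in $(t,x)$, with the following properties.
\begin{enumerate}
\item[$(1)$] For every $\theta$ and $x$, the process $X^\theta_\cdot(x)$ has law $\mathbf P^\theta_x$.
\item[$(2)$] Almost surely, for all $\theta$ and $t$, the map $X^\theta_t$ is a homeomorphism of $\R^d$ onto itself, and for all $x,y\in\R^d$,
$$|X^\theta_t(x)-x|\le\Lambda,\qquad \Lambda^{-1}|x-y|\le|X^\theta_t(x)-X^\theta_t(y)|\le\Lambda|x-y| .$$
\item[$(3)$] Almost surely, for all $\theta,\tilde\theta\in\Xi$ and $x,y\in\R^d$,
\begin{equation}\label{main}
\sup_{t\in[0,T]}|X^\theta_t(x)-X^{\tilde\theta}_t(y)|\le\Lambda\big(|x-y|+\|\theta-\tilde\theta\|\big).
\end{equation}
\item[$(4)$] There is $h\le h_0$ with $T/h\in\mathbb N$ such that the families
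$$\big\{X^\theta_t\circ(X^\theta_{jh})^{-1}:\ \theta\in\Xi,\ t\in[jh,(j+1)h]\big\},\qquad 0\le j<T/h,$$
are independent.
\end{enumerate}
Consequently, for every $k\ge1$ there is a constant $c$, depending only on $k,d,T,K,\alpha,p_0,q_0$, such that
\begin{equation}\label{Wk}
\W_k(\mathbf P^\theta_\gamma,\mathbf P^{\tilde\theta}_{\tilde\gamma})\le c\big(\W_k(\gamma,\tilde\gamma)+\|\theta-\tilde\theta\|\big),\qquad \theta,\tilde\theta\in\Xi,\ \ \gamma,\tilde\gamma\in\mathscr P_k(\R^d).
\end{equation}
\end{thm}

\begin{rem}
The $\W_k$-estimate in \cite[Theorem 1.1]{HRW} concerns time marginals. It requires $\nabla a$ to be dominated by functions in spaces of the type $\tilde L^{p_0}_{q_0}$. Theorem \ref{T1} drops this requirement, controls whole trajectories, and holds pathwise. On the other hand, \cite{HRW} allows an unbounded Lipschitz part in the drift, and less time integrability of $\theta-\tilde\theta$. We do not treat these features.

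Parts $(1)$ and $(2)$ pass through Zvonkin's transform. They therefore also hold for SDEs with distributional drift whose solutions are defined through this transform, as in \cite{FIR}. In that range of regularity pathwise uniqueness can fail even for additive noise \cite{HCR}.
\end{rem}

If the SDEs \eqref{SDE} with $b=0$ and different starting points are solved on one filtered space, the solutions are martingales in a common filtration. The next result shows that the flow of Theorem \ref{T1} cannot in general be of this kind.

\begin{thm}\label{T2}
Let $\theta=(a,0)\in\Xi$. Suppose that a continuous random field $X_t(x)$ satisfies $(1)$ and $(2)$ of Theorem \ref{T1} for this $\theta$, with $\E\Lambda^2<\infty$. If all the processes $X_\cdot(x)$ are martingales with respect to one filtration, then $a(t,\cdot)\in W^{1,2}_{loc}(\R^d)$ for a.e.\ $t$.
\end{thm}

\begin{rem}
H\"older continuity cannot be replaced by mere continuity in Theorem \ref{T1}. Indeed, $(1)$ and $(2)$ imply that a diffusion with an absolutely continuous initial law has an absolutely continuous law at every time. Fabes and Kenig \cite{FK} constructed a continuous, uniformly elliptic $a$ whose transition probabilities at a given time are singular.
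\end{rem}

We turn to the McKean--Vlasov SDE
\begin{equation}\label{MV}
\mathrm dX_t=b_t(X_t,\mathscr L_{X_{\cdot\wedge t}})\dd t+\sqrt{2a_t(X_t,\mathscr L_{X_{\cdot\wedge t}})}\dd W_t,\qquad t\in[0,T].
\end{equation}
Here $a$ and $b$ are measurable on $[0,T]\times\R^d\times\mathscr P_k(\mathscr C)$, and $\mathscr L_{X_{\cdot\wedge t}}$ is the law of the path stopped at time $t$. For $\mu\in\mathscr P_k(\mathscr C)$, let $\mu^t$ be its image under stopping at $t$, and put
$$\theta^\mu(t,x):=\big(a_t(x,\mu^t),\,b_t(x,\mu^t)\big).$$

\begin{enumerate}
\item[$(B)$] Let $k\ge1$. For every $\mu\in\mathscr P_k(\mathscr C)$ we have $\theta^\mu\in\Xi$. There is $0\le\rho\in L^{q_0}([0,T])$ such that for all $t,\mu,\nu$,
$$\|a_t(\cdot,\mu)-a_t(\cdot,\nu)\|_{\tilde L^{p_0}}+\|b_t(\cdot,\mu)-b_t(\cdot,\nu)\|_{\tilde L^{p_0}}\le\rho_t\W_k(\mu,\nu).$$
\end{enumerate}

\begin{thm}\label{T3}
Assume $(B)$. For every initial law $\gamma\in\mathscr P_k(\R^d)$, the SDE \eqref{MV} has a weak solution, and its law $\mu_\gamma$ is unique in $\mathscr P_k(\mathscr C)$. If $X_0\sim\gamma$ is independent of the field in Theorem \ref{T1}, then $X^{\theta^{\mu_\gamma}}(X_0)$ has law $\mu_\gamma$. Moreover, there is a constant $c$ such that
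$$\W_k(\mu_\gamma,\mu_{\tilde\gamma})\le c\W_k(\gamma,\tilde\gamma),$$
and almost surely, for all $x,y,\gamma,\tilde\gamma$,
$$\sup_{t\in[0,T]}\big|X^{\theta^{\mu_\gamma}}_t(x)-X^{\theta^{\mu_{\tilde\gamma}}}_t(y)\big|\le\Lambda\big(|x-y|+c\W_k(\gamma,\tilde\gamma)\big).$$
\end{thm}

\begin{rem}
For example, one may take $a_t(x,\mu)=A_t\big(x,\mu(\|\cdot\|_\infty^k)^{1/k}\big)$, with $A$ bounded, uniformly elliptic, H\"older in $x$ and Lipschitz in the last variable. Unlike \cite{HRW}, no derivative in $x$ is needed. Unlike \cite{CF}, no derivative in the measure is needed. The dependence on the law through a concave cost studied in \cite{HRW} is not covered.
\end{rem}

The proof of Theorem \ref{T1} builds each path from independent Gaussian vectors by dyadic refinement: first the endpoint of an interval, then its midpoint, and so on. This idea goes back to L\'evy and to \cite{KMT}, and a bridge coupling was used for path-space Wasserstein bounds in \cite{AJK}. The individual sampling maps come from the methods of Moser \cite{Mo} and Dacorogna--Moser \cite{DM}. Such methods were used in \cite{JKR} to represent one Markov kernel by random maps, a problem going back to Kifer \cite{Ki}. The transition density is not differentiable in the forward variable, so we work with its ratio to a fixed solution of the adjoint equation, as in \cite{Bau,Es}.

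Plain dyadic refinement is not enough, because we have no control of the sampling maps when a Gaussian vector is large. The main new step is a measure preserving change of the Gaussian vectors, which switches between sampling an interval ``endpoint first'' and sampling its two halves one after the other. The choice between the two does not depend on $(x,\theta)$. The flow thereby becomes a finite composition of maps close to the identity, and its law stays exact.

\section{Proof of Theorem \ref{T1}}

Put $\beta:=\frac12\min\{\alpha,1-\kappa\}$. Constants $C,c>0$ depend only on $d,T,K,\alpha,p_0,q_0$ and may change from line to line. We write $C^s=B^s_{\infty,\infty}(\R^d)$, and $g_A$ for the centered Gaussian density with covariance $A$. We also put
$$G_t(v)=t^{-d/2}\e^{-c|v|^2/t},\qquad \omega(v)=\e^{-2|v|}.$$

For $\ve\in(0,1]$, let $\Xi_\ve$ be the convex set of coefficients on $[0,1]\times\R^d$ with
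$$K^{-1}I\le a\le KI,\qquad \|a(t,x)-a(t,y)\|\le\ve|x-y|^\alpha,\qquad \|b\|_{\tilde L^{p_0}_{q_0}}\le\ve .$$
They are extended by $(I,0)$ to $t\notin[0,1]$. If $\theta\in\Xi$ and $I=[s,s+h]$ with $Kh^\beta\le1$, the diffusion on $I$, rescaled to unit time, has coefficients
$$\theta^I(t,x)=\big(a(s+ht,\sqrt hx),\ \sqrt h\,b(s+ht,\sqrt hx)\big).$$
These satisfy
\begin{equation}\label{scale}
\theta^I\in\Xi_{Kh^\beta},\qquad \sqrt h\,\|\theta^I-\tilde\theta^I\|\le h^\beta\|\theta-\tilde\theta\|.
\end{equation}

We use two known estimates, both uniform over $\Xi_1$. First, the transition density satisfies
\begin{equation}\label{HK}
|\nabla_x^ip(s,x;t,y)|\le C(t-s)^{-i/2}G_{t-s}(y-x),\qquad i=0,1,\quad 0<t-s\le4 .
\end{equation}
For $b=0$ this is \cite[Theorem 1.2]{MPZ}. The drift is added by the usual iteration of Duhamel's formula, as in \cite{CHXZ}. Second, let $v$ be a compactly supported function, smooth in space and Lipschitz in time, on a time interval of length at most $4$. If $v$ vanishes at the final time, then by \cite[Section 3]{XXZZ},
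\begin{equation}\label{MR}
\|\nabla^2v\|_{L^{q_0}_tL^{p_0}_x}\le C\|(\partial_s+\tr\{a\nabla^2\})v\|_{L^{q_0}_tL^{p_0}_x}.
\end{equation}

The first lemma splits the transition density into a Lipschitz kernel and a rough factor depending only on the endpoint. A tilde always marks the objects attached to $\tilde\theta$. Put
$$A(x):=2\int_0^1a(t,x)\dd t.$$

\begin{lem}\label{L1}
Let $\ve$ be small and $\theta,\tilde\theta\in\Xi_\ve$. Put $m(y)=\int p(0,x;1,y)\dd x$ and $q(x,y)=p(0,x;1,y)/m(y)$. Then $q$ is Lipschitz and, with $\nabla$ the gradient in $(x,y)$,
\begin{gather*}
\|m-1\|_{C^\beta}\le C\ve,\qquad \|m-\tilde m\|_{C^{\beta-1}}\le C\|\theta-\tilde\theta\|,\\
|q|+|\nabla q|\le C\omega(y-x),\qquad |q-\tilde q|\le C\|\theta-\tilde\theta\|\,\omega(y-x).
\end{gather*}
Moreover, for every $x_0\in\R^d$ and $g=g_{A(x_0)}(y-x)$,
$$|q-g|+|\nabla(q-g)|\le C\ve(1+|x-x_0|)\,\omega(y-x).$$
\end{lem}

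\begin{proof}
Mollification in $(t,x)$ preserves $\Xi_\ve$ and does not increase $\|\theta-\tilde\theta\|$. By \eqref{HK}, Krylov's estimate holds uniformly for the mollified coefficients, so their laws converge. The asserted bounds then pass to the limit by the Arzel\`a--Ascoli theorem. We may therefore assume that the coefficients are smooth on $[0,1]\times\R^d$, with bounded derivatives.

(a) Fix $t\in(0,2]$ and $y\in\R^d$. Let $L^y_s=\tr\{a(s,y)\nabla^2\}$, and let $g^y(s,z;t,y')$ be its transition density. For $j=0,1$ put
$$\psi^j(s,z)=\nabla_{y'}^jg^y(s,z;t,y')|_{y'=y},\qquad H^j=(L_s-L^y_s)\psi^j .$$
For a solution $\rho_s$ of the forward equation, Duhamel's formula gives
\begin{equation}\label{Du}
\nabla^j\rho_t(y)=\int\psi^j(0,z)\rho_0(\mathrm dz)+\int_0^t\!\!\int\rho_s(z)H^j(s,z)\dd z\dd s .
\end{equation}
Here
$$|H^j(s,z)|\le C\big(\ve(t-s)^{\frac\alpha2-1}+|b(s,z)|(t-s)^{-\frac12}\big)(t-s)^{-\frac j2}G_{t-s}(z-y).$$
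For $r\in(0,2]$ let
$$J_r=[t-2r,t-r]\cap[0,\infty),\qquad \Omega_r(z)=(1+|z-y|/\sqrt r)\,\e^{2|z-y|}.$$
Apply H\"older's inequality on dyadic time intervals, and on balls whose radius is the square root of their length. This yields
\begin{align}
\int_{J_r}\!\int\Omega_r|H^j|\dd z\dd s&\le C\ve r^{\beta-j/2},\label{H1}\\
\int_0^{t/2}\!\!\int s^{-i/2}G_s(z-x)|H^j|\dd z\dd s&\le C\ve t^{-(d+i+j)/2}\omega(y-x),\qquad i=0,1,\ \ t\le1.\label{H2}
\end{align}

(b) Let $m_t(y)=\int p(0,x;t,y)\dd x$, which is bounded by \eqref{HK}. By \eqref{Du} and \eqref{H1}, $|m_t-1|\le C\ve$.

For $\tau\in(0,1]$ we have $m_{1+\tau}=\e^{\tau\Delta}m$, and $H^1=0$ for $s>1$. Summing \eqref{H1} over $r=2^k\tau$ gives
$$\|\nabla\e^{\tau\Delta}m\|_\infty\le C\ve\tau^{\beta-1/2}.$$
Hence $\|m-1\|_{C^\beta}\le C\ve$.

Next, use \eqref{Du} with $t=1$, $j=0$ and $\rho_s=\nabla^i_xp(0,x;s,\cdot)$. By \eqref{HK}, \eqref{H1} and \eqref{H2},
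\begin{equation}\label{clx}
|\nabla_x^ip(0,x;1,y)-\nabla^i_x\psi^0(0,x)|\le C\ve\,\omega(y-x),\qquad i=0,1.
\end{equation}

(c) Fix $x$. Put $u_s=p(0,x;s,\cdot)/m_s$ and
$$\Theta:=\sup_{s\le1,\ z\in\R^d}s^{(d+1)/2}|\nabla u_s(z)|/\omega(z-x).$$
This is finite because the coefficients are smooth. Given $t\le1$ and $y$, consider the forward solution
$$\rho_s=m_s\,(u_s-u_t(y)).$$
It satisfies $\rho_t(y)=0$ and $\nabla\rho_t(y)=m_t(y)\nabla u_t(y)$.

The number $u_t(y)$ is the average of $u_s$ against the probability density $m_s(w)p(s,w;t,y)/m_t(y)$, which is at most $CG_{t-s}(w-y)$. Therefore
\begin{equation}\label{rho}
|\rho_s(z)|\le\begin{cases}C\Theta t^{-(d+1)/2}\sqrt r\,\Omega_r(z)\,\omega(y-x),&s\in J_r,\ r\le t/4,\\ CG_s(z-x)+Ct^{-d/2}\omega(y-x),& s\le t/2.\end{cases}
\end{equation}
Insert this in \eqref{Du} with $j=1$. Since $\int\psi^1(0,z)\dd z=0$, we obtain from \eqref{H1} and \eqref{H2} that
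\begin{equation}\label{cly}
|m_t(y)\nabla u_t(y)-\psi^1(0,x)|\le C\ve(1+\Theta)t^{-(d+1)/2}\omega(y-x).
\end{equation}
Thus $\Theta\le C+C\ve(1+\Theta)$, so $\Theta\le C$ for small $\ve$.

Now \eqref{clx} and \eqref{cly} compare $q$ and $\nabla q$ with the Gaussian kernel of covariance $A(y)$. Since $\|A(y)-A(x_0)\|\le2\ve|y-x_0|^\alpha$, the bounds on $q$ and on $q-g$ follow.

(d) Let $t\in[1,2]$ and $\tilde H=(\tilde L_s-L_s)\tilde p(s,\cdot;t,y)$. Take a cutoff equal to $1$ on $Q=J_r\times B(w,\sqrt r)$ and supported in $\{s<t-r/2\}\times B(w,2\sqrt r)$. Apply \eqref{MR} to its product with $\tilde p(\cdot,\cdot;t,y)$, and bound the lower order terms by \eqref{HK}. This gives
$$\|\tilde H\|_{L^{q_0/2}_tL^{p_0/2}_x(Q)}\le C\|\theta-\tilde\theta\|\,r^{\kappa/2-1}G_r(w-y).$$
In the dual space, the function $1_Q$ has norm at most $Cr^{d/2+1-\kappa}$. The function $G_s(z-x)$ has finite dual norm on $\{s\le 1/2\}$ because $\kappa<1$. Summing over a cover by balls, we get
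\begin{align*}
\int_{J_r}\!\int\Omega_r|\tilde H|&\le C\|\theta-\tilde\theta\|r^{-\kappa/2},\\
\int_0^{1/2}\!\!\int G_s(z-x)|\tilde H|&\le C\|\theta-\tilde\theta\|\,\omega(y-x)\qquad\text{if }t=1.
\end{align*}

With $t=1+\tau$, Duhamel's formula gives
$$|\e^{\tau\Delta}(\tilde m-m)(y)|=\Big|\int_0^1\!\!\int m_s\tilde H\Big|\le C\|\theta-\tilde\theta\|\tau^{-\kappa/2}.$$
This proves the bound in $C^{\beta-1}$, since $\kappa\le1-\beta$. With $t=1$ and $\rho_s$ as in (c), it gives
$$\tilde m(y)(\tilde q-q)(x,y)=\int_0^1\!\!\int\rho_s\tilde H .$$
By \eqref{rho} and $\sum_k2^{-k(1-\kappa)/2}<\infty$, this is bounded in absolute value by $C\|\theta-\tilde\theta\|\omega(y-x)$.
\end{proof}

The rough factor $m$ can be absorbed into a change of variables.

\begin{lem}\label{L2}
To every $m$ with $\|m-1\|_{C^\beta}\le\ve$, $\ve$ small, one can assign a $C^1$ diffeomorphism $\Psi$ of $\R^d$ and a positive function $\varpi$ such that $m=\varpi\det\nabla\Psi$ and
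\begin{align*}
\|\Psi-\id\|_{C^{1+\beta}}+\|\varpi-1\|_\infty+\|\nabla\varpi\|_\infty&\le C\ve,\\
\|\Psi-\tilde\Psi\|_\infty+\|\varpi-\tilde\varpi\|_\infty&\le C\|m-\tilde m\|_{C^{\beta-1}}.
\end{align*}
\end{lem}

\begin{proof}
The operator $\mathcal Gf=-\int_0^1\nabla\e^{\tau\Delta}f\dd\tau$ maps $C^s$ to $C^{s+1}$, and $\dv\mathcal Gf=f-\e^\Delta f$. Write
$$\det(I+\nabla u)=1+\dv u+Q(\nabla u),$$
where the polynomial $Q$ vanishes to second order at $0$. By the contraction principle,
$$f=(m-1)(1-\e^\Delta f)-Q(\nabla\mathcal Gf)$$
has a unique solution with $\|f\|_{C^\beta}\le C\ve$. For $u=\mathcal Gf$ we get $\det(I+\nabla u)=m(1-\e^\Delta f)$. So we take $\Psi=\id+u$ and $\varpi=(1-\e^\Delta f)^{-1}$.

Cofactor matrices of gradients are divergence free. Hence $Q(\nabla u)-Q(\nabla\tilde u)=\dv(M(u-\tilde u))$ for a matrix field $M$ with $\|M\|_{C^\beta}\le C\ve$. Subtracting the equations for $f$ and $\tilde f$ gives
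$$\|f-\tilde f\|_{C^{\beta-1}}\le C\|m-\tilde m\|_{C^{\beta-1}}+C\ve\|f-\tilde f\|_{C^{\beta-1}},$$
and the last assertion follows.
\end{proof}

From now on
$$h_n=2^{-n}T,\qquad \ve=\ve_n=Kh_n^\beta,\qquad n\ge n_0 .$$
We write $U\lesssim V$ if $U\le Cn^CV$, with $C$ independent of $n$ and $n_0$. Since $n^C\ve_n\to0$, we can choose $n_0$ so large that the finitely many smallness conditions below hold, and $h_{n_0}\le h_0$.

We need to compare $p(x,y):=p(0,x;1,y)$ with a Gaussian density in \emph{relative} terms, far out in the tail. Cut $[0,1]$ into $N=n^{12}$ steps of length $\tau=1/N$. Let $p_j=q_jm_j$ be the transition density of the $j$-th step, factored as in Lemma \ref{L1} after rescaling. With products denoting composition of kernels, we now redefine
$$m:=m_N,\qquad q:=p_1\cdots p_{N-1}q_N,\qquad\text{so that }p(x,y)=q(x,y)m(y).$$
Rescaling by $\tau$ costs only powers of $n$. Hence
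$$\|m-1\|_{C^\beta}\lesssim\ve,\qquad \|m-\tilde m\|_{C^{\beta-1}}\lesssim\|\theta-\tilde\theta\|.$$

\begin{lem}\label{L3}
Let $\theta,\tilde\theta\in\Xi_\ve$ with $\|\theta-\tilde\theta\|\le\ve$, and let $|x-x_0|\wedge|y-x_0|\le n^9$. Put $g=g_{A(x_0)}(y-x)$ and $\hat g=g+\e^{-n^6-n|y-x|}$. Then
$$|q-g|+|\nabla(q-g)|\lesssim\ve\hat g,\qquad |q-\tilde q|\lesssim\|\theta-\tilde\theta\|\,\hat g .$$
\end{lem}

\begin{proof}
Let $B=B(x_0,n^{10})$ and $\mathcal E(v)=\tau^{-d/2}\e^{-|v|/\sqrt\tau}$. Let $g_j$ be the Gaussian kernel of the $j$-th step with coefficients frozen at $x_0$. Its covariance $A_j$ satisfies $\sum_jA_j=A:=A(x_0)$.

Consider kernels $k(z,z')$ with $|k|\le\e^n\mathcal E(z'-z)$ everywhere. Call such a kernel \emph{marked} if $|k|\lesssim\mathcal E$ for $z\in B$. Call it \emph{of type $j$} if $|k-g_j|\lesssim\ve\mathcal E$ for $z\in B$.

(a) Take a composition of at most $N$ kernels, of which one, two or three are marked and the others have distinct types. We claim that its value at $(x,y)$ is $\lesssim\hat g$ in absolute value.

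A chain $x=z_0,z_1,\dots,y$ that leaves $B$ has length at least $\max\{n^{10}/2,|y-x|\}$. Such chains contribute at most
$$(C\e^n)^N\tau^{-d/2}\e^{-n^{16}/8-n^6|y-x|/4}\le\e^{-n^6-n|y-x|}.$$

For the other chains, bound the factors by the convolution kernels $Cn^C\mathcal E$ and $g_j+Cn^C\ve\mathcal E$. Let $v=y-x$ and $|\lambda|\le n^5$. Multiply each kernel by $\e^{\lambda\cdot(z'-z)}$, and estimate one marked factor in $L^\infty$ and the rest in $L^1$. Since $|\lambda|\sqrt\tau\le1/2$, the contribution is
$$\lesssim\e^{-\lambda\cdot v}\prod_{j=1}^N\big(\e^{\lambda\cdot A_j\lambda/2}+Cn^C\ve\big)\le2\,\e^{-\lambda\cdot v+\lambda\cdot A\lambda/2}.$$
Take $\lambda=A^{-1}v$ if $|v|\le n^4$, and $\lambda=n^3v/|v|$ otherwise. This proves the claim.

(b) By Lemma \ref{L1}, the kernels $p_j$ and $q_j$ are of type $j$. So is $\tilde p_j$, because H\"older continuity and $\|\theta-\tilde\theta\|\le\ve$ give $\|A_j-\tilde A_j\|\lesssim\ve$.

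Expand $q-g$ as a telescoping sum of $N$ terms. Each term contains one factor $p_j-g_j$ or $q_N-g_N$, which is $\ve$ times a marked kernel. A derivative in $x$ falls on the first factor and a derivative in $y$ on the last one. By Lemma \ref{L1} the differentiated factor is marked, and it is $\ve$ times a marked kernel if it is the difference. So (a) gives the first estimate.

Expand $\tilde q-q$ in the same way, and use
$$\tilde p_j-p_j=(\tilde q_j-q_j)\tilde m_j+q_j(\tilde m_j-m_j),\qquad j<N .$$
The first term, like $\tilde q_N-q_N$, is $\|\theta-\tilde\theta\|$ times a marked kernel. We merge the second term with the next factor $k$, which is $p_{j+1}$ or $q_N$. By Lemma \ref{L1},
\begin{align*}
\Big|\int q_j(z,w)(\tilde m_j-m_j)(w)k(w,z')\dd w\Big|
&\le C\|\tilde m_j-m_j\|_{C^{\beta-1}}\|q_j(z,\cdot)k(\cdot,z')\|_{W^{1,1}}\\
&\lesssim\|\theta-\tilde\theta\|\,\mathcal E(z'-z).
\end{align*}
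Now (a) gives the second estimate.
\end{proof}

The next objects depend on a parameter $\vartheta=(x,\theta)$ or $\vartheta=(x,y,\theta)$, which ranges over a convex set. We use the distance
$$\mathbf d(\vartheta,\tilde\vartheta)=\ve|x-\tilde x|+\ve|y-\tilde y|+\|\theta-\tilde\theta\|,$$
omitting the middle term in the first case. A map $f(\vartheta,\xi)$ is called \emph{small} if
$$|f|+\Lip_\xi f\lesssim\ve,\qquad |f(\vartheta,\xi)-f(\tilde\vartheta,\xi)|\lesssim\mathbf d(\vartheta,\tilde\vartheta).$$
By convexity, it suffices to check the last bound for nearby parameters. We write $\varphi$ for the standard Gaussian density on $\R^D$, where $D\in\{d,2d\}$.

\begin{lem}\label{L4}
\begin{enumerate}
\item[$(1)$] Let $V=\{R_1\le|\xi|\le R_2\}\subset\R^D$ with $R_2\lesssim1$, where either $R_1=0$, or $R_1\ge1$ and $D\ge2$. Let $w\colon\R^D\to[0,1]$ satisfy $\Lip w\lesssim1$ and $w\ge1/2$ on $V$. Let $f$ be small and supported in $V$, with $\int f\varphi=0$. Then there are homeomorphisms $M(\vartheta,\cdot)$, equal to the identity outside $V$, which carry $w\varphi$ to $(w+f)\varphi$, and such that $M-\id$ is small.
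\item[$(2)$] Put $\Gamma(\xi)=\varphi(\xi)+\e^{-n^5-|\xi|}$. Let $\mu_\vartheta$ be probability densities on $\R^d$ such that
\begin{equation}\label{env}
|\mu_\vartheta-\varphi|+|\nabla(\mu_\vartheta-\varphi)|\lesssim\ve\Gamma,\qquad|\mu_\vartheta-\mu_{\tilde\vartheta}|\lesssim\mathbf d(\vartheta,\tilde\vartheta)\Gamma .
\end{equation}
Then there is a map $M$ such that $M-\id$ is small and
$$\mu_\vartheta(M(\xi))\det\nabla M(\xi)=\varphi(\xi)\qquad\text{for a.e. }|\xi|\le3n^2.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) We construct a vector field $u$, linear in $f$ and supported in $V$, such that
$$\dv(\varphi u)=f\varphi,\qquad \|u\|_\infty\lesssim\|f\|_\infty,\qquad \Lip u\lesssim\|f\|_\infty+\Lip f .$$
For $D=1$ take $u(\xi)=\varphi(\xi)^{-1}\int_{-\infty}^\xi f\varphi$.

For $D\ge2$, let $\bar f$ be the spherical average of $f$. Write each $O\in SO(D)$ measurably as $\e^{A_O}$, with $A_O$ skew-symmetric and $\|A_O\|\le\pi$. With $\mathrm dO$ the Haar probability measure, put
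$$u(\xi)=-\int\!\!\int_0^1f(\e^{tA_O}\xi)A_O\xi\dd t\dd O+\frac{\xi}{|\xi|^D\varphi(\xi)}\int_0^{|\xi|}\bar f(s)\varphi(s)s^{D-1}\dd s .$$
The first term solves the equation for $f-\bar f$, and the second solves it for $\bar f$.

Since $\int f\varphi=0$, the integral $\int_0^{|\xi|}$ equals $-\int_{|\xi|}^\infty$. Use the first form for $|\xi|\le1$ and the second for $|\xi|\ge1$. This gives the support property and the bounds. The case $D=1$ is estimated in the same way.

The field $v_t=-u/(w+tf)$, extended by $0$ outside $V$, is small. The densities $(w+tf)\varphi$ solve its continuity equation. By Gronwall's inequality, its time-one flow $M$ has the required properties.

(2) Let $R=3n^2$. Take a smooth radial cutoff $\chi$, equal to $1$ on $B(0,R+2)$ and to $0$ outside $B(0,R+3)$. Take also a smooth radial $\chi_1\ge0$, supported in $\{R+1\le|\xi|\le R+2\}$ and equal to $1$ on the middle third of this shell. Put
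$$f=\chi\frac{\mu_\vartheta-\varphi}{\varphi}+c_\vartheta\chi_1,\qquad c_\vartheta=\frac{\int(1-\chi)(\mu_\vartheta-\varphi)}{\int\chi_1\varphi}.$$
Then $\int f\varphi=0$. We have $\Gamma\le2\varphi$ on $B(0,R+3)$, and $\int(1-\chi)\Gamma\lesssim\int\chi_1\varphi$. So $f$ is small. Apply (1) with $w=1$, and note that $(1+f)\varphi=\mu_\vartheta$ on $B(0,R+1)$.
\end{proof}

We now construct the maps that sample the endpoint and the midpoint. Fix a smooth probability density $\varrho$ supported in the unit ball, and put
$$\bar A_i(x)=2\int_{(i-1)/2}^{i/2}(a(t,\cdot)*\varrho)(x)\dd t,\qquad \bar A=\bar A_1+\bar A_2,\qquad\Sigma=\bar A_1\bar A^{-1}\bar A_2 .$$
The matrices $\bar A_i$ differ by at most $C\ve$ from their unmollified versions. They are $C$-Lipschitz in $\vartheta=(x,\theta)$ for $\mathbf d$. Let $p^1,p^2$ be the transition densities of the two halves of $[0,1]$.

\begin{lem}\label{L5}
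For $\theta\in\Xi_\ve$ there are maps $E(x,\xi)$ and $F(x,y,\eta)$, defined for $|\xi|,|\eta|\le3n^2$ and $|y-x|\le6Kn^2$, such that
\begin{align}
E(x,\xi)&=x+\bar A^{1/2}\xi+\text{small},\label{Eform}\\
F(x,y,\eta)&=x+\bar A_1\bar A^{-1}(y-x)+\Sigma^{1/2}\eta+\text{small},\label{Fform}
\end{align}
with all matrices evaluated at $x$. Moreover, for a.e.\ $\xi$ and $\eta$,
\begin{equation}\label{Jac}
\begin{split}
p(x,E)\,|\det\nabla_\xi E|&=\varphi(\xi),\\
p^1(x,F)\,p^2(F,y)\,|\det\nabla_\eta F|&=p(x,y)\varphi(\eta).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
We use the following observation. Multiply $\hat g(v)$ by a fixed power of $1+|v|$, or change its argument or covariance by an amount $\lesssim\ve$. For $|v|\le n^4$, the result is $\lesssim\hat g(v)$. For $|v|>n^4$, it is at most $\e^{-n^6/2-n|v|/2}$.

(a) Apply Lemma \ref{L2} to $m$. If $Y$ has density $p(x,\cdot)$, then $\Psi(Y)$ has density
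$$k(x,y')=q(x,\Psi^{-1}y')\,\varpi(\Psi^{-1}y').$$
By Lemma \ref{L2} and the observation, $k$ satisfies the estimates of Lemma \ref{L3}, with this larger tail term and with covariance $\bar A(x_0)$.

Let $\mu_\vartheta$ be the density of $\bar A(x)^{-1/2}(\Psi(Y)-x)$. If $k$ were replaced by the Gaussian kernel with covariance $\bar A(x)$, this density would be $\varphi$ for every $\vartheta$. So Lemma \ref{L3} with $x_0=x$, together with the Lipschitz bound on $\bar A$, gives \eqref{env}. With $M$ from Lemma \ref{L4}(2), put
$$E(x,\xi)=\Psi^{-1}\big(x+\bar A^{1/2}M(\xi)\big).$$

(b) Apply the preceding constructions at level $n+1$ to the two halves, and rescale. We obtain $\Psi^1$ and $k^1$ for the first half, and a factorization $p^2=q^2m^2$ for the second.

Let $Z$ have the bridge density $p^1(x,\cdot)p^2(\cdot,y)/p(x,y)$, and put $\bar z=x+\bar A_1\bar A^{-1}(y-x)$. The rough factor $m^2(y)$ does not depend on $Z$. Hence the density of $\Sigma^{-1/2}(\Psi^1(Z)-\bar z)$ is proportional to
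$$\nu_\vartheta(\eta)=\det\Sigma^{1/2}\;\frac{k^1(x,z')\,q^2((\Psi^1)^{-1}z',y)}{g_{\bar A}(y-x)},\qquad z'=\bar z+\Sigma^{1/2}\eta .$$
If the numerator is replaced by $g_{\bar A_1}(z'-x)g_{\bar A_2}(y-z')$, this equals $\varphi(\eta)$ for every $\vartheta=(x,y,\theta)$.

Lemma \ref{L3} applies to both factors for all $z'$, with $x_0=x$. Also $g_{\bar A}(y-x)\ge\e^{-Cn^4}$. So $\nu_\vartheta$ satisfies \eqref{env}. Integrating shows that $\int\nu_\vartheta-1$ is small, and thus $\nu_\vartheta/\int\nu_\vartheta$ satisfies \eqref{env} too. With the corresponding $M$, put
$$F(x,y,\eta)=(\Psi^1)^{-1}\big(\bar z+\Sigma^{1/2}M(\eta)\big).\qedhere$$
\end{proof}

Let $E^1,E^2$ be the endpoint maps of the two halves, constructed at level $n+1$ and rescaled. The next lemma connects the two ways of sampling the midpoint and the endpoint.

\begin{lem}\label{L6}
Let $R=n^2+n$. For $\vartheta=(x,\theta)$ there is a measurable map $\hat S_\vartheta\colon\R^{2d}\times[0,1)\to\R^{2d}$ with the following properties.
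\begin{enumerate}
\item[$(1)$] $\hat S_\vartheta$ carries $\varphi(\zeta)\dd\zeta\dd u$ to $\varphi(\zeta)\dd\zeta$.
\item[$(2)$] If $|\zeta|>R+8$, then $\hat S_\vartheta(\zeta,u)=\zeta$.
\item[$(3)$] If $|\zeta|\le R+8$, then $|\hat S_\vartheta(\zeta,u)|\le(n+1)^2$ and $|\hat S_\vartheta(\zeta,u)-\hat S_{\tilde\vartheta}(\zeta,u)|\lesssim\mathbf d(\vartheta,\tilde\vartheta)$.
\item[$(4)$] Let $\zeta=(\xi,\eta)$ with $|\zeta|\le R$. Put $y=E(x,\xi)$, $z=F(x,y,\eta)$ and $(\xi_1,\xi_2)=\hat S_\vartheta(\zeta,u)$. Then $E^1(x,\xi_1)=z$ and $E^2(z,\xi_2)=y$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Define two maps with values $(z,y)\in\R^{2d}$:
\begin{align*}
\Phi(\xi,\eta)&=\big(F(x,E(x,\xi),\eta),\,E(x,\xi)\big),\\
\Phi'(\xi_1,\xi_2)&=\big(E^1(x,\xi_1),\,E^2(E^1(x,\xi_1),\xi_2)\big).
\end{align*}
By \eqref{Eform} and \eqref{Fform},
$$\Phi(\zeta)=(x,x)+B\zeta+\text{small},\qquad \Phi'(\zeta)=(x,x)+B'\zeta+\text{small}.$$
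The matrices $B,B'$ and their inverses are bounded, and $C$-Lipschitz in $\vartheta$. Both $B$ and $B'$ carry $\varphi$ to the Gaussian law with independent increments of covariances $\bar A_1,\bar A_2$. So $O=(B')^{-1}B$ is orthogonal.

By the contraction principle, $S=(\Phi')^{-1}\circ\Phi$ is well defined on $B(0,2n^2)$, and $S-O$ is small. In particular $S$ is bi-Lipschitz, its image contains $B(0,2n^2-1)$, and $S^{-1}-O^{-1}$ is small on that ball.

By \eqref{Jac}, both $\Phi$ and $\Phi'$ pull the density $p^1(x,z)p^2(z,y)$ back to $\varphi$. Hence $S$ preserves the Gaussian measure, as a map from its domain onto its image.

(b) It remains to turn $S$ into the identity at large $|\zeta|$ without losing this property. Take smooth radial functions $\chi_1,\chi_2$ with values in $[0,1/2]$ such that
\begin{align*}
\chi_1&=\tfrac12\ \text{ for }|\zeta|\le R+2,&\chi_1&=0\ \text{ for }|\zeta|\ge R+3,\\
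\chi_2&=\tfrac12\ \text{ for }|\zeta|\le R+6,&\chi_2&=0\ \text{ for }|\zeta|\ge R+7.
\end{align*}
Let $\chi=\chi_1+\chi_2$, and define, extending by zero,
$$f_1=\chi_1\circ S-\chi_1,\qquad f_2=\chi_2-\chi_2\circ S^{-1}.$$
These functions are small, because $\chi_i\circ O=\chi_i$. They have Gaussian mean zero by (a).

The function $f_1$ is supported in $\{R+1\le|\zeta|\le R+4\}$, where $\chi\ge1/2$. The function $f_2$ is supported in $\{R+5\le|\zeta|\le R+8\}$, where $1-\chi\ge1/2$. Lemma \ref{L4}(1) gives maps $M_1,M_2$, equal to the identity outside these shells, such that
\begin{align*}
M_1&\ \text{ carries }\ \chi\varphi\ \text{ to }\ (\chi_1\circ S+\chi_2)\varphi,\\
M_2&\ \text{ carries }\ (1-\chi)\varphi\ \text{ to }\ (1-\chi_1-\chi_2\circ S^{-1})\varphi .
\end{align*}
Put
$$\hat S_\vartheta(\zeta,u)=\begin{cases}S(M_1(\zeta)),&u<\chi(\zeta),\\ M_2(\zeta),&u\ge\chi(\zeta).\end{cases}$$

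The first branch produces the density $(\chi_1+\chi_2\circ S^{-1})\varphi$. Adding the second gives $\varphi$, which proves (1). The choice of the branch does not depend on $\vartheta$, and $R+8\le(n+1)^2$. This gives (2) and (3). Finally, $\hat S_\vartheta=S$ for $|\zeta|\le R$, which gives (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We consider the dyadic subintervals of $[0,T]$ of levels $n\ge n_0$, where level $n$ means length $h_n$. Those of level $n_0$ are called \emph{roots}, and $I_1,I_2$ denote the left and right halves of $I$.

Let $E_I,F_I,\hat S_I$ be the maps of Lemmas \ref{L5} and \ref{L6} for the coefficients $\theta^I$, with space variables restored to the original scale. By \eqref{scale}, in these variables
\begin{equation}\label{unscale}
\sqrt{h_n}\;\mathbf d(\vartheta,\tilde\vartheta)\le\ve_n\big(|x-\tilde x|+|y-\tilde y|+\|\theta-\tilde\theta\|\big).
\end{equation}

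Take the following independent random variables: a standard Gaussian vector $\xi_I\in\R^d$ for each root $I$, and, for each dyadic $I$, a standard Gaussian vector $\eta_I\in\R^d$ and a uniform variable $U_I\in[0,1)$.

An interval $J$ of level $n$ is \emph{large} if $|\eta_J|>n$. An interval $I$ is \emph{regular} if no dyadic $J\subsetneq I$ is large. The number $\mathcal N$ of large intervals satisfies
\begin{equation}\label{mom}
\E\e^{\lambda\mathcal N}\le\exp\Big(\e^\lambda\sum_{n\ge n_0}2^n\,\mathbb P(|\eta|>n)\Big)<\infty,\qquad\lambda>0 .
\end{equation}
We work on the almost sure event $\{\mathcal N<\infty\}$.

\medskip
(a) \emph{A scheme with the exact law.} Fix $\theta$ and a level $\ell\ge n_0$. Suppose that an interval $I$ of level $n\le\ell$ has been given an initial value $x_I$ and a seed $\xi_I$. We define values at the grid points of level $\ell$ in $I$ recursively.

If $n=\ell$, the final value is $E_I(x_I,\xi_I)$. Here $E_I(x,\cdot)$ is extended to $|\xi|>3\ell^2$, measurably in $(x,\xi)$, so that it carries $\varphi$ to the transition probability of $I$. This is possible by \eqref{Jac}, since the two leftover measures have equal mass and the Gaussian one has no atoms.

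If $n<\ell$, put
\begin{equation}\label{rec}
(\xi_{I_1},\xi_{I_2})=\begin{cases}\hat S_{I,(x_I,\theta)}\big((\xi_I,\eta_I),U_I\big),&I\text{ regular},\\(\xi_I,\eta_I),&\text{otherwise}.\end{cases}
\end{equation}
Then run $I_1$ from $x_I$, and run $I_2$ from the final value of $I_1$. Running the roots one after another from $x$ defines a process $X^{\ell}$ on the grid of level $\ell$.

We claim the following. If $x_I$ is fixed, and $\xi_I$ is standard Gaussian and independent of $(\eta_J,U_J)_{J\subset I}$, then the grid values in $I$ have the law of the diffusion started from $x_I$. This is true for $n=\ell$.

Let $n<\ell$. The regularity of $I$ depends only on $(\eta_J)_{J\subsetneq I}$. By Lemma \ref{L6}(1), the pair \eqref{rec} is therefore standard Gaussian conditionally on $(\eta_J,U_J)_{J\subsetneq I}$. So the data of $I_1$ and of $I_2$ are independent and have the required laws. Downward induction and the Markov property prove the claim. Thus $X^\ell$ has the law of the restriction of $\mathbf P^\theta_x$ to the grid.

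\medskip
(b) \emph{A partition that does not depend on $(x,\theta)$.} Define $\xi^0_I$ by $\xi^0_I=\xi_I$ for roots and
$$(\xi^0_{I_1},\xi^0_{I_2})=(\xi^0_I,\eta_I).$$
Call an interval $I$ of level $n$ \emph{stopping} if it is regular and $|(\xi^0_I,\eta_I)|\le n^2+n+8$. Let $\mathcal P$ be the family of maximal stopping intervals. Let $\mathcal U$ be the family of intervals contained in no stopping interval. By Lemma \ref{L6}(2), $\xi_I=\xi^0_I$ for all $I\in\mathcal U\cup\mathcal P$, whatever $x$ and $\theta$ are.

If $I\in\mathcal U$ has level $n$, then either $I$ contains a large interval, possibly $I$ itself, or $|\xi^0_I|>n^2$. In the second case $\xi^0_I$ is the seed of a root, or it equals $\eta_J$ for a large $J\supsetneq I$. Each such vector is passed to at most one interval of each level, and its norm exceeds $n^2$ for only finitely many $n$.

Hence $\mathcal U$ is finite and has at most $2\mathcal N+2^{n_0}$ members of each level. Every member of $\mathcal P$ is a root or a half of a member of $\mathcal U$. So $\mathcal P$ is a finite partition of $[0,T]$, and
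\begin{equation}\label{count}
\#\{I\in\mathcal P:\ I\text{ has level }n\}\le4\mathcal N+2^{n_0+1},\qquad n\ge n_0 .
\end{equation}

\medskip
(c) \emph{Definition of the field.} Call an interval $I$ of level $n$, together with its seed, \emph{good} if it is regular, it is not large, and $|\xi_I|\le n^2$. By Lemma \ref{L6}(3), both halves of a good interval are good. So are both halves of a member of $\mathcal P$, for all $x$ and $\theta$.

By Lemma \ref{L6}(4) and downward induction, the scheme gives, on a good interval $I$ of level $n<\ell$, the final value $y_I$ and the midpoint value $z_I$ defined by
\begin{equation}\label{good}
y_I=E_I(x_I,\xi_I),\qquad z_I=F_I(x_I,y_I,\eta_I).
\end{equation}
These do not depend on $\ell$. Thus, once $\ell$ exceeds all the levels in $\mathcal P$, the processes $X^\ell$ are restrictions of one process $X^\theta(x)$ defined on the dyadic times.

By \eqref{Eform}, the increment over a good interval of level $n$ is at most $Cn^2\sqrt{h_n}$. So $X^\theta(x)$ extends continuously to $[0,T]$, and its oscillation on a member of $\mathcal P$ of level $n$ is at most $Cn^2\sqrt{h_n}$. Letting $\ell\to\infty$ in (a) proves assertion (1).

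\medskip
(d) \emph{Estimate on a good interval.} Let $I$ have level $n$. Consider two sets of data $(x_I,\xi_I,\theta)$ and $(\tilde x_I,\tilde\xi_I,\tilde\theta)$ for which $I$ is good, with the same $\eta_J$. Let $\delta$ denote the difference between corresponding quantities, and put
$$H=|\delta x_I|+\|\theta-\tilde\theta\|.$$

For $J\subset I$ of level $k$, put $\Delta_J=y_J-x_J$. Let $\bar A_J$ and $\bar A_{J,i}$ be the matrices $\bar A$ and $\bar A_i$ of $J$, evaluated at the first set of data, and put
$$v_J=\bar A_J^{-1}\delta\Delta_J .$$
Write $\bar\ve_k$ for a quantity $Ck^C\ve_k$. By \eqref{good}, \eqref{Fform}, \eqref{unscale} and $|\Delta_J|\le Ck^2\sqrt{h_k}$,
$$|\delta\Delta_{J_i}-\bar A_{J,i}v_J|\le\bar\ve_k\big(|\delta x_J|+|\delta y_J|+\|\theta-\tilde\theta\|\big),\qquad i=1,2 .$$
The H\"older continuity of $a$ also gives $\|\bar A_{J_i}-2\bar A_{J,i}\|\le\bar\ve_k$. Thus $v_{J_i}$ equals $v_J/2$ up to these errors.

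Let $D_k=\max|v_J|$ over the intervals $J\subset I$ of level $k$. Let $M_k=\max|\delta X_t-\delta x_I|$ over the grid points of level $k$ in $I$. Then
$$D_{k+1}\le\tfrac23D_k+\bar\ve_k(M_k+H),\qquad M_{k+1}\le M_k+2KD_{k+1}.$$
So $V_k=M_k+4KD_k$ satisfies
$$V_{k+1}\le V_k+6K\bar\ve_k(V_k+H).$$
Now $\sum_{k\ge n}\bar\ve_k\lesssim\ve_n$. By \eqref{Eform}, we also have $V_n\le C|\delta\Delta_I|\lesssim\ve_nH+\sqrt{h_n}|\delta\xi_I|$. We conclude that
\begin{equation}\label{goodest}
\sup_{t\in I}|\delta X_t-\delta x_I|\lesssim\ve_nH+\sqrt{h_n}\,|\delta\xi_I| .
\end{equation}

\medskip
(e) \emph{Conclusion.} Let $I\in\mathcal P$ have level $n$. Its seed does not depend on the data. By Lemma \ref{L6}(3) and \eqref{unscale}, the seeds of its halves satisfy $\sqrt{h_n}|\delta\xi_{I_i}|\lesssim\ve_nH$. Apply \eqref{goodest} to $I_1$ and then to $I_2$. For arbitrary initial values and coefficients, this gives
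\begin{equation}\label{stop}
\sup_{t\in I}|\delta X_t-\delta x_I|\le\sigma_n\big(|\delta x_I|+\|\theta-\tilde\theta\|\big),\qquad\sigma_n:=Cn^C\ve_n\le\tfrac12 .
\end{equation}

For fixed $\theta$ and $t\in I$, the map $x_I\mapsto X_t$ is therefore the identity plus a $\sigma_n$-Lipschitz map. It is a homeomorphism of $\R^d$ onto itself, and both it and its inverse are $\e^{2\sigma_n}$-Lipschitz. For two different coefficients, \eqref{stop} shows that $|\delta X_t|+\|\theta-\tilde\theta\|$ grows by a factor of at most $1+\sigma_n$ across $I$.

Compose these maps along $\mathcal P$. Use \eqref{count}, the oscillation bound in (c), and $\sum_n(\sigma_n+n^2\sqrt{h_n})<\infty$. We obtain assertions (2) and (3) with
$$\Lambda=\e^{C_0(1+\mathcal N)},$$
where $C_0$ may also depend on $n_0$. By \eqref{mom}, $\Lambda$ has all moments.

Assertion (4) holds with $h=h_{n_0}$, because different roots use independent variables. Finally, \eqref{Wk} follows from \eqref{main} by taking for $(x,y)$ an optimal coupling of $\gamma$ and $\tilde\gamma$ that is independent of the field.
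\end{proof}

\section{Proof of Theorem \ref{T2}}

Fix $x,y\in\R^d$. The martingale $X(x)$ has bracket $2\int_0^ta(s,X_s(x))\dd s$, and similarly for $X(y)$. By the Kunita--Watanabe inequality, the bracket of $X(x)-X(y)$ has a density $c_t$, and for all unit vectors $e$,
$$\Big|\sqrt{2e\cdot a(t,X_t(x))e}-\sqrt{2e\cdot a(t,X_t(y))e}\Big|\le\sqrt{e\cdot c_te}.$$
Since $a$ is bounded, $\|a(t,X_t(x))-a(t,X_t(y))\|^2\le C\tr c_t$. Hence
\begin{align*}
\E\int_0^T\|a(t,X_t(x))-a(t,X_t(y))\|^2\dd t&\le C\,\E|X_T(x)-X_T(y)|^2\\
&\le C\,\E[\Lambda^2]\,|x-y|^2 .
\end{align*}

Take $y=x+e_i/j$, integrate in $x$ over a ball, and let $j\to\infty$. By Fatou's lemma, for a.e.\ $t$ and almost surely, the difference quotients of $a(t,X_t(\cdot))$ in each coordinate direction are bounded in $L^2$ of the ball along a subsequence. Thus $a(t,\cdot)\circ X_t\in W^{1,2}_{loc}$. The map $X_t$ is a bi-Lipschitz homeomorphism of $\R^d$, and composition with its inverse preserves $W^{1,2}_{loc}$. Therefore $a(t,\cdot)\in W^{1,2}_{loc}$. \qed

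\section{Proof of Theorem \ref{T3}}

(a) For $\gamma\in\mathscr P_k(\R^d)$ define $\Phi_\gamma(\mu)=\mathbf P^{\theta^\mu}_\gamma$. By Theorem \ref{T1}(2), $\Phi_\gamma$ maps $\mathscr P_k(\mathscr C)$ into itself. Its fixed points are exactly the laws in $\mathscr P_k(\mathscr C)$ of weak solutions of \eqref{MV} with initial law $\gamma$.

The stopped law $\Phi_\gamma(\mu)^t$ does not change if $\theta^\mu$ is replaced by $(I,0)$ after time $t$, and this replacement keeps the coefficients in $\Xi$. So \eqref{Wk} and $(B)$ give a constant $c_1$ such that
\begin{equation}\label{gron}
\W_k\big(\Phi_\gamma(\mu)^t,\Phi_{\tilde\gamma}(\nu)^t\big)^{q_0}\le c_1\W_k(\gamma,\tilde\gamma)^{q_0}+c_1\int_0^t\rho_s^{q_0}\W_k(\mu^s,\nu^s)^{q_0}\dd s .
\end{equation}
For $\lambda>0$, the metric
$$\sup_{t\in[0,T]}\exp\Big(-\lambda\int_0^t\rho_s^{q_0}\dd s\Big)\W_k(\mu^t,\nu^t)$$
is equivalent to $\W_k$, hence complete. By \eqref{gron}, $\Phi_\gamma$ has Lipschitz constant at most $(c_1/(\lambda q_0))^{1/q_0}$ in this metric. For large $\lambda$ it is a contraction, so it has a unique fixed point $\mu_\gamma$. The representation of $\mu_\gamma$ by the flow follows from Theorem \ref{T1}(1).

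(b) Apply \eqref{gron} with $\mu=\mu_\gamma$ and $\nu=\mu_{\tilde\gamma}$. Gronwall's inequality gives $\W_k(\mu_\gamma,\mu_{\tilde\gamma})\le c\W_k(\gamma,\tilde\gamma)$. By $(B)$, after enlarging $c$,
$$\|\theta^{\mu_\gamma}-\theta^{\mu_{\tilde\gamma}}\|\le c\W_k(\gamma,\tilde\gamma).$$
The pathwise estimate now follows from \eqref{main}. \qed

\end{document}
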